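# A short proof of the Etingof–Walton theorem on pointed Hopf actions on fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Walton decided, for a list of finite-dimensional pointed Hopf algebras, which ones act inner faithfully on a field. We give a short, uniform proof of their theorem. The hardest case, twisted Borel subalgebras of small quantum groups, is settled by a degree count in a polynomial ring, without evaluating any Serre relation or root vector. The same count applies to Nichols algebras with a triangular braiding matrix that need not be of Cartan type.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic zero. An action of a Hopf algebra on an algebra is *inner faithful* if no nonzero Hopf ideal acts by zero. A Hopf algebra is *Galois-theoretical* if it acts inner faithfully on a field containing $\Bbbk$. For a grouplike $h$, we call $x$ *$h$-primitive* if $\Delta x=h\otimes x+x\otimes1$.

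### The algebras

We use the definitions of [EW1]. The letters $g,g_i,k,k_i$ denote grouplikes, and $\zeta,\omega$ are roots of unity of orders $n\ge2$ and $3$.

* **Taft algebras.** Let $q$ have order $m\ge2$, with $m\mid n$. Then $T(n,m,\alpha)$ is generated by $g$ and a $g$-primitive $x$, with $g^n=1$, $gx=qxg$, $x^m=\alpha(g^m-1)$. The case $m=n$ is the Taft algebra $T(n)$.

* **$E(n)$**, for $n\ge1$, is generated by $g$ and $g$-primitive $x_1,\dots,x_n$, with $g^2=1$, $gx_i=-x_ig$, and $x_ix_j=-x_jx_i$ for all $i,j$.

* **Book algebras.** For $0<p<n$ prime to $n$, the algebra $\mathbf h(\zeta,p)$ is generated by $g,x,y$, where $\Delta x=1\otimes x+x\otimes g$ and $y$ is $g^p$-primitive. The relations are $g^n=1$, $x^n=y^n=0$, $gx=\zeta xg$, $gy=\zeta^pyg$, $xy=yx$.

* **$H_{81}$** is generated by $g$ and $g$-primitive $x,y$, with $g^3=1$, $gx=\omega xg$, $gy=\omega yg$ and
$$x^3=y^3=x^2y+xyx+yx^2=y^2x+yxy+xy^2=(xy-\omega yx)^3=0.$$

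* **$u_q(\mathfrak{sl}_2)$**, for $q^2$ of order $m\ge2$, is generated by $k,e,f$, where $e$ and $fk$ are $k$-primitive. The relations are
$$k^m=1,\quad e^m=f^m=0,\quad ke=q^2ek,\quad kf=q^{-2}fk,\quad [e,f]=\frac{k-k^{-1}}{q-q^{-1}}.$$
In $\operatorname{gr}u_q(\mathfrak{sl}_2)$ the last relation is $[e,f]=0$. We put $u_q(\mathfrak{gl}_2)=u_q(\mathfrak{sl}_2)\rtimes\langle g_1\rangle$, where $g_1$ has the same order as $q$ and conjugates $k,e,f$ to $k,qe,q^{-1}f$. (In [EW1] this algebra is defined only for $q$ of odd order.)

In the next two items, $q$ has odd order $m\ge3$. A bicharacter $\sigma$ on the character group of a finite abelian group $G$ of grouplikes defines the twist $J=\sum\sigma(\chi,\psi)\mathbf 1_\chi\otimes\mathbf 1_\psi$, where the $\mathbf 1_\chi$ are the primitive idempotents of $\Bbbk G$. The Hopf algebra $H^J$ is the algebra $H$ with coproduct $J^{-1}\Delta(\cdot)J$.

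* **$u_q(\mathfrak{gl}_n)$** is generated by $G=\langle g_1,\dots,g_n\rangle\cong(\mathbb Z/m)^n$ and $e_i,f_i$ for $1\le i<n$. Put $k_i=g_ig_{i+1}^{-1}$, $\epsilon_i(g_j)=q^{\delta_{ij}}$ and $\alpha_i=\epsilon_i/\epsilon_{i+1}$. The elements $e_i$ and $f_ik_i$ are $k_i$-primitive, of weights $\alpha_i$ and $\alpha_i^{-1}$ under conjugation by $G$. The other relations are $[e_i,f_j]=\delta_{ij}(k_i-k_i^{-1})/(q-q^{-1})$, the quantum Serre relations, and the vanishing of the $m$-th powers of the root vectors.

  The twist $J^\pm$ has $\sigma(\epsilon_i,\epsilon_j)=q$ if $\pm(i-j)>0$, and $1$ otherwise. If $\gcd(m,n)=1$, then $u_q(\mathfrak{sl}_n)=u_q(\mathfrak{gl}_n)/(g_1\cdots g_n-1)$, and $J^\pm$ also denotes the image of the twist.

* **$u_q^{\ge0}(\mathfrak g)$**, for $\mathfrak g$ simple of rank $\theta$ with symmetrized Cartan matrix $(d_ia_{ij})$, is generated by $G=\langle k_1,\dots,k_\theta\rangle\cong(\mathbb Z/m)^\theta$ and $k_i$-primitive elements $e_i$ of weight $\alpha_i$, where $\alpha_j(k_i)=q^{d_ia_{ij}}$. The Serre and root vector relations are homogeneous in each $e_i$, of total degree at least two.

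  As in [EW1, (4.25)], assume that $m$ is prime to $\det(a_{ij})$, and to $3$ in type $G_2$. Then the $\alpha_i$ form a basis of $\widehat G$. Each of the $2^{\theta-1}$ orientations $Q$ of the Dynkin diagram defines a twist $J_Q$, with $\sigma(\alpha_j,\alpha_i)=q^{d_ia_{ij}}$ if $i\to j$, and $1$ otherwise.

**Theorem A** ([EW1, Theorem 1.2]).

1. *The following are Galois-theoretical: $T(n)$, $E(n)$, $\mathbf h(\zeta,1)$, $H_{81}$, $u_q(\mathfrak{sl}_2)$, $u_q(\mathfrak{gl}_2)$, $u_q(\mathfrak{gl}_n)^{J^\pm}$, $u_q(\mathfrak{sl}_n)^{J^\pm}$, and all $2^{\theta-1}$ twists $u_q^{\ge0}(\mathfrak g)^{J_Q}$.*
2. *The following are not: $T(n,m,\alpha)$ for $m<n$; $\mathbf h(\zeta,p)$ for $p\ne1$; and $\operatorname{gr}u_q(\mathfrak{sl}_2)$ for $q^2\ne-1$.*

The exception $q^2=-1$ is not printed in [EW1], but it is necessary. In that case $k=k^{-1}$, so $\operatorname{gr}u_q(\mathfrak{sl}_2)=u_q(\mathfrak{sl}_2)$ belongs to part 1. Condition (4.25) enters the theorem in [EW1] through the proposition that its table cites. Section 7 shows that it cannot be dropped.

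### Earlier proofs

The proof in [EW1] goes case by case. It uses Skryabin's integrality theorems to pass to fraction fields and to compute invariants. For the twisted algebras it constructs actions on quantum polynomial rings and then twists those rings into commutative ones. This uses Hu's action of $\mathcal U_q(\mathfrak{gl}_n)$, a homomorphism from $\mathcal U_q^+(\mathfrak g)$ onto a quantum polynomial ring, and the theorem of De Concini, Kac and Procesi on the central Hopf subalgebra of $m$-th powers. The Taft and $\mathfrak{sl}_2$ actions go back to Montgomery and Schneider [MS].

The sequel [EW2, §3] shows that skew-primitives act by operators $w(1-h)$, and we adopt this viewpoint. The proof there uses results of [EW1] and a cocycle computation. The resulting criterion requires evaluating each defining relation.

Etingof and Negron [EN, §4] construct actions of Cartan type algebras on quantum polynomial rings. When the ring is commutative, this gives the Borel case again. Their proof also checks the Serre relations and uses the Hopf subalgebra generated by powers of root vectors.

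### What is new

We construct every action directly on a field and test the ideal of relations only on field generators. For $T(n)$, $E(n)$, $\mathbf h(\zeta,1)$ and $H_{81}$ the test is immediate. For $\mathfrak{gl}_n$ it is just the existence of the vector representation. For the Borel subalgebras we prove Theorem B in §5, whose proof uses only that the relations are homogeneous and form a Hopf ideal. To my knowledge, that theorem and its proof are new.

None of the tools of Skryabin, Hu or De Concini–Kac–Procesi is used to construct an action, and no result of [EW1], [EW2] or [EN] is used. We quote two standard structural facts, (F1) and (F2) below. The earlier proofs need them too, and we use them only to confirm inner faithfulness.

## 2. Presentations and twists

Fix a finite abelian group $G$, elements $h_1,\dots,h_\theta\in G$, and characters $\chi_1,\dots,\chi_\theta$ with $\chi_i(h_i)\ne1$. Let
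$$F=\Bbbk\langle x_1,\dots,x_\theta\rangle\rtimes G$$
be the Hopf algebra in which $x_i$ is $h_i$-primitive of weight $\chi_i$, that is, $gx_ig^{-1}=\chi_i(g)x_i$. It is graded by word length in the $x_i$. We consider Hopf quotients $H=F/I$ in which $G$ embeds. They are pointed, with group of grouplikes $G$.

* $H$ is *admissible* if, for every $h\in G$, its $h$-primitive elements are spanned by $1-h$ and the $x_i$ with $h_i=h$.
* $H$ is *homogeneous* if $I=I^+\Bbbk G$, where $I^+$ is spanned by polynomials in the $x_i$ that are homogeneous in each variable and have total degree at least two.

The bosonized Nichols algebra $\mathfrak B(V)\#\Bbbk G$, with $V=\bigoplus\Bbbk x_i$, has both properties.

**(F1)** A nonzero Hopf ideal of a pointed Hopf algebra contains a nonzero $h$-primitive element for some $h$ [M, Corollary 5.4.7].

**(F2)** Before twisting, the algebras in Theorem A(1) are admissible for their standard generators.

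Fact (F2) is part of their description as Hopf algebras of finite Cartan type. Precisely, $\mathfrak B(V)$ is presented by the Serre and root vector relations in type $A_1\times\dots\times A_1$ [AS1, §3]. The same holds in any finite Cartan type if the $\chi_i(h_i)$ have odd order, prime to $3$ in type $G_2$ [AS3, Theorem 5.1]. These relations are the top-degree parts of the relations of our algebras, whose dimensions are $|G|\dim\mathfrak B(V)$. So the word-length filtration has associated graded Hopf algebra $\mathfrak B(V)\#\Bbbk G$, and admissibility follows by taking leading terms.

We also need the usual formula for a twist (compare [AS2, §3.3]). Define $l_\chi,r_\chi\in G$ by $\psi(l_\chi)=\sigma(\chi,\psi)$ and $\psi(r_\chi)=\sigma(\psi,\chi)$. If $u$ has weight $\chi$, then $u\mathbf 1_\psi=\mathbf 1_{\chi\psi}u$, and so
$$J^{-1}(u\otimes1)J=u\otimes l_\chi^{-1},\qquad J^{-1}(1\otimes u)J=r_\chi^{-1}\otimes u.$$
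Hence $u$ is $h$-primitive in $H$ if and only if $ul_\chi$ is $hl_\chi r_\chi^{-1}$-primitive in $H^J$. Thus $H^J$ is again of the form above. Its generators are $x_il_{\chi_i}$, with the same weights, and its grouplikes $h_i^J$ are given by
$$\psi(h_i^J)=\psi(h_i)\,\frac{\sigma(\chi_i,\psi)}{\sigma(\psi,\chi_i)}\qquad(\psi\in\widehat G).\tag{1}$$

The spaces of $h$-primitives are spanned by weight vectors, so twisting preserves admissibility. It also preserves homogeneity. Indeed, a word in the new generators is a nonzero scalar times the old word times a grouplike depending only on its multidegree.

## 3. Two lemmas

Let $h$ be a $\Bbbk$-automorphism of a field $L$. An *$h$-derivation* is a $\Bbbk$-linear map $D:L\to L$ with $D(ab)=h(a)D(b)+D(a)b$. Its kernel is a subfield. In a Hopf action, $h$-primitive elements act as $h$-derivations. The first lemma is classical.

**Lemma 1.** *Every $h$-derivation satisfies*
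$$D(a)\,(b-hb)=D(b)\,(a-ha).\tag{2}$$
*If $h\ne1$, the $h$-derivations are exactly the operators $w(1-h)$ with $w\in L$.*

*Proof.* Equation (2) is $D(ab)=D(ba)$. If $hb\neq b$, it gives $D=w(1-h)$ with $w=D(b)/(b-hb)$. The converse follows from $ab-h(ab)=h(a)(b-hb)+(a-ha)b$. ∎

**Lemma 2.** *Let $G$ act faithfully by $\Bbbk$-automorphisms on a field $L$, and let $w_i\in L$ have weight $\chi_i$. Then $x_i\mapsto w_i(1-h_i)$ makes $L$ an $F$-module algebra. Let $H=F/I$.*

*(a) If $I$ kills a set that generates $L$ as a field over $L^G$, then $H$ acts on $L$.*

*(b) If $H$ acts in this way, $H$ is admissible, and $1,w_1,\dots,w_\theta$ are linearly independent over $\Bbbk$, then the action is inner faithful.*

*Proof.* The operator $w_i(1-h_i)$ is an $h_i$-derivation of weight $\chi_i$, so $F$ acts.

(a) The elements killed by $I$ are closed under multiplication, because $\Delta I\subset I\otimes F+F\otimes I$. They include $L^G$, on which $F$ acts by the counit. Since $L/L^G$ is finite, they form a subfield, which must be $L$.

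(b) By (F1) and admissibility, a nonzero Hopf ideal contains a nonzero element $c(1-h)+\sum_{h_i=h}c_ix_i$. Necessarily $h\neq1$. This element acts as $(c+\sum c_iw_i)(1-h)\neq0$. ∎

In every construction below, the $w_i$ are nonzero multiples of distinct nonconstant Laurent monomials. The independence condition in (b) is therefore automatic.

## 4. The non-examples

A skew-primitive element generates a Hopf ideal. So in an inner faithful action, no nonzero skew-primitive acts by zero. Applied to the elements $1-g$, this shows that the grouplikes act faithfully.

**Generalized Taft algebras.** If $h(w)=\xi w$ with $\xi$ of order $N$, then
$$\bigl(w(1-h)\bigr)^N=w^N\prod_{s=0}^{N-1}(1-\xi^sh)=w^N(1-h^N).\tag{3}$$
Suppose $T(n,m,\alpha)$ acts inner faithfully on a field, with $m<n$. By Lemma 1, $x=w(1-g)$, where $w\ne0$ and $g(w)=qw$. By (3), the relation $x^m=\alpha(g^m-1)$ reads $(w^m+\alpha)(1-g^m)=0$. Since $g^m\ne1$, we get $w^m=-\alpha$. Thus $w\in\Bbbk$, contradicting $g(w)=qw$.

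**Book algebras.** Suppose $\mathbf h(\zeta,p)$ acts inner faithfully on a field. By commutativity of the field, $x$ acts as a $g$-derivation. So $x=v(1-g)$ and $y=w(1-g^p)$, where $v,w\ne0$, $g(v)=\zeta v$ and $g(w)=\zeta^pw$. Since $x(v^{-1})\in\Bbbk$,
$$0=yx(v^{-1})=xy(v^{-1})=(1-\zeta^{-p})(1-\zeta^{p-1})\,w.$$
Hence $p=1$.

**The algebra $\operatorname{gr}u_q(\mathfrak{sl}_2)$** is the book algebra $\mathbf h(q^2,m-1)$, via $(g,x,y)=(k^{-1},f,e)$. It is therefore not Galois-theoretical when $m>2$. This proves Theorem A(2).

## 5. Triangular braidings

**Theorem B.** *Let $H=F/I$ be homogeneous and admissible, for example $H=\mathfrak B(V)\#\Bbbk G$. Suppose that*

* *$h_i$ and $q_i:=\chi_i(h_i)$ have the same order $N_i$, for each $i$;*
* *$\chi_j(h_i)=1$ whenever $j<i$.*

*Then $H$ is Galois-theoretical.*

We do not assume that $H$ is finite-dimensional or of Cartan type.

*Proof.* **The action of $F$.** For $j<i$, the scalar $\chi_i(h_j)$ is an $N_j$-th root of unity. Write
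$$\chi_i(h_j)=q_j^{-n_{ji}},\qquad 0\le n_{ji}<N_j.$$
Define characters recursively by $\lambda_i=\chi_i^{-1}\prod_{j<i}\lambda_j^{n_{ji}}$. By induction on $i$, we have $\lambda_i(h_i)=q_i^{-1}$ and $\lambda_i(h_s)=1$ for $s\ne i$. For $s<i$ this is the choice of $n_{si}$, and for $s>i$ it is the triangularity hypothesis.

Let $G'=\langle h_1,\dots,h_\theta\rangle$. Choose a field $L_0\supset\Bbbk$ with a faithful action of $G/G'$, such as the field of rational functions on its regular representation. Let $L=L_0(y_1,\dots,y_\theta)$, where $y_i$ has weight $\lambda_i$. Then $h_i$ scales $y_i$ by a root of unity of order $N_i$ and fixes the other variables. So $G'$, and hence $G$, acts faithfully.

The monomial
$$w_i=y_i^{-1}\prod_{j<i}y_j^{n_{ji}}$$
has weight $\chi_i$, so Lemma 2 gives an action of $F$. On a monomial $y^a=\prod y_s^{a_s}$ it is
$$x_i(y^a)=(1-q_i^{-a_i})\,w_i\,y^a.$$
The coefficient vanishes if $a_i=0$. Thus $F$ preserves the polynomial ring $\Bbbk[y_1,\dots,y_\theta]$.

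**The ideal $I$ acts by zero.** Suppose not. Choose $R\in I^+$ that acts nontrivially and has multidegree $\beta$, with total degree $d\ge2$ as small as possible. Write $h^\beta=\prod h_s^{\beta_s}$ and $w^\beta=\prod w_s^{\beta_s}$. Since $I$ is a graded coideal,
$$\Delta R-h^\beta\otimes R-R\otimes1\ \in\sum_{0<s<d}\bigl(I_s\otimes F_{d-s}+F_s\otimes I_{d-s}\bigr).$$
The right side acts by zero, by minimality of $d$. So $R$ acts as a nonzero $h^\beta$-derivation. It kills $L_0$, and therefore does not kill all the variables. Each $R(y_s)$ is both a polynomial and a scalar multiple of $w^\beta y_s$.

Let $i$ be the largest index with $\beta_i>0$. The exponent of $y_i$ in $w^\beta$ is $-\beta_i$. Since a polynomial has no negative exponents,
$$R(y_s)=0\ \text{ for } s\ne i,\qquad R(y_i)\ne0,\qquad \beta_i=1.$$
As $d\ge2$, there is a next largest index $j<i$ with $\beta_j>0$. The exponent of $y_j$ in $w^\beta y_i$ is $n_{ji}-\beta_j$. Hence $0<\beta_j\le n_{ji}<N_j$, and
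$$h^\beta y_j=q_j^{-\beta_j}y_j\ne y_j.$$
But (2) gives $R(y_i)(y_j-h^\beta y_j)=R(y_j)(y_i-h^\beta y_i)=0$, a contradiction.

So $H$ acts on $L$. The action is inner faithful by Lemma 2(b). ∎

## 6. The examples

By §2, all the algebras in Theorem A(1) are admissible.

### The twists $u_q^{\ge0}(\mathfrak g)^{J_Q}$

These algebras are homogeneous. The Dynkin diagram is a tree, so we can number its vertices so that $i\to j$ implies $i>j$. By (1), the twisted grouplikes $h_i$ satisfy
$$\alpha_i(h_i)=q^{2d_i},\qquad \alpha_j(h_i)=q^{d_ia_{ij}}q^{-d_ia_{ij}}=1\quad(j<i).$$
The scalar $q^{2d_i}$ has order $m$, and $h_i^m=1$. So Theorem B applies.

### The algebras $T(n)$, $E(n)$, $H_{81}$ and $\mathbf h(\zeta,1)$

For the book algebra use the generators $x_1=xg^{-1}$ and $x_2=y$, with relations $x_1^n=x_2^n=0$ and $x_2x_1=\zeta x_1x_2$. In all four cases, the $x_i$ have a common weight $\chi$, which is a faithful character of $G$. Also $I$ lies in degrees at least two.

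Take $L=\Bbbk(z,t_1,\dots,t_\theta)$, where $z$ has weight $\chi^{-1}$ and the $t_i$ are invariant. Put $w_i=t_i/z$. Then $x_i(z)\in\Bbbk t_i\subset L^G$, so every word of length at least two kills $z$. Since $L=L^G(z)$, Lemma 2 applies.

### The algebras $u_q(\mathfrak{sl}_2)$ and $u_q(\mathfrak{gl}_2)$

Here $x_1=e$, $x_2=fk$ and $h_1=h_2=k$. Take $L=\Bbbk(z,t)$ with $kz=q^{-2}z$ and $kt=t$. For $\mathfrak{gl}_2$, also put $g_1z=q^{-1}z$ and $g_1t=qt$. In both cases $G$ acts faithfully. Put
$$w_1=\frac{q\,z^{-1}}{q-q^{-1}},\qquad w_2=\frac{-z}{q-q^{-1}},\qquad [a]=\frac{q^a-q^{-a}}{q-q^{-1}}.$$
Then $e$ and $f$ commute with multiplication by $t$, and
$$e(z^a)=q^{1-a}[a]z^{a-1},\qquad f(z^a)=-q^a[a]z^{a+1}.$$
Since $[a]=0$ when $m\mid a$, we get $e^m=f^m=0$ on $\Bbbk[z,t]$. Moreover,
$$[e,f]z^a=[a]\bigl([a-1]-[a+1]\bigr)z^a=-[2a]z^a=\frac{k-k^{-1}}{q-q^{-1}}\,z^a.$$
So $I$ kills the $F$-submodule $\Bbbk[z,t]$, and Lemma 2 applies.

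### The twists $u_q(\mathfrak{gl}_n)^{J^\pm}$ and $u_q(\mathfrak{sl}_n)^{J^\pm}$

For $J^\pm$ we have $\sigma(\epsilon_i,\epsilon_j)/\sigma(\epsilon_j,\epsilon_i)=q^{\pm\operatorname{sgn}(i-j)}$. Hence
$$\frac{\sigma(\alpha_i,\epsilon_j)}{\sigma(\epsilon_j,\alpha_i)}=\epsilon_j(g_ig_{i+1})^{\mp1}.$$
By (1), the twisted generators coming from $e_i$ and $f_ik_i$ have grouplikes $k_i(g_ig_{i+1})^{\mp1}$ and $k_i(g_ig_{i+1})^{\pm1}$, respectively.

Let $W^\pm$ have basis $z_1,\dots,z_n$, with $g_iz_j=q^{\pm\delta_{ij}}z_j$. Let $e_i$ and $f_i$ act as in the table, killing the other basis vectors.

| sign | $e_i$ | its twisted grouplike | $f_i$ | its twisted grouplike |
|---|---|---|---|---|
| $+$ | $z_{i+1}\mapsto z_i$ | $g_{i+1}^{-2}$ | $z_i\mapsto z_{i+1}$ | $g_i^{2}$ |
| $-$ | $z_i\mapsto z_{i+1}$ | $g_i^{2}$ | $z_{i+1}\mapsto z_i$ | $g_{i+1}^{-2}$ |

These are the vector representation of $u_q(\mathfrak{gl}_n)$ and its dual. The commutation relations are immediate. The other relations hold because a word in the $e_i$ alone, or in the $f_i$ alone, acts by zero as soon as it repeats a letter. Twisting does not change the algebra, so $W^\pm$ is a module over $u_q(\mathfrak{gl}_n)^{J^\pm}=F/I$.

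By the table, each twisted generator $x$ sends one basis vector $z_a$ to a nonzero multiple of another, $z_b$, and kills the rest. Its grouplike $h$ moves $z_a$ and fixes the rest. So $x$ agrees on $W^\pm$ with $w(1-h)$, for a suitable nonzero multiple $w$ of $z_b/z_a$.

Use these elements $w$ to make $F$ act on $L=\Bbbk(z_1,\dots,z_n)$, on which $G$ acts faithfully. The action restricts to the given one on $W^\pm$. Hence $I$ kills the $z_j$, and Lemma 2 applies.

Finally, let $\gcd(m,n)=1$ and $c=g_1\cdots g_n$. Since $c$ is central, the quotient $u_q(\mathfrak{sl}_n)^{J^\pm}$ acts on the fixed field $L^c$. This field contains all the elements $w$, and $G/\langle c\rangle$ acts faithfully on it by Galois theory. Lemma 2(b) gives inner faithfulness.

This completes the proof of Theorem A. ∎

## 7. Complements

Nothing in this section is needed for Theorem A.

**The extra variables.** The variables $t$ and $t_i$ repair two actions printed in [EW1] that are not inner faithful. In the action of $u_q(\mathfrak{gl}_2)$ on $\Bbbk(z)$ given there, $g_1g_2$ acts trivially. In the action of $\mathbf h(-1,1)$, the $g$-primitive element $xg+y$ acts by zero.

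**The conditions on $m$ in the Borel case.** Neither condition can simply be omitted. Every twist of $\Bbbk G$ is gauge equivalent to a bicharacter twist. In the following two cases, no such twist of $u_q^{\ge0}(\mathfrak g)$ is Galois-theoretical. An inner faithful action would have $x_i=w_i(1-h_i)$ with $w_i\neq0$, for the twisted generators and grouplikes.

*Type $G_2$ with $m=3N>3$.* Take $i$ with $d_i=3$. Then $\alpha_i^N=1$, so (1) gives $h_i^N=k_i^N\ne1$. Also $\alpha_i(h_i)=q^6$ has order $N$. By (3), $x_i^m=w_i^m(1-h_i^N)^3\ne0$, contradicting $e_i^m=0$.

*Type $A_2$ with $m=3$.* Here $\alpha_1=\alpha_2$, so the twisted generators still satisfy $x_1^2x_2+x_1x_2x_1+x_2x_1^2=0$. By (1), $h_1\ne h_2$ and $\alpha_1(h_1)=\alpha_1(h_2)\neq1$. So $h_1,h_2$ form a basis of $G$. Expand the relation as an $L$-linear combination of elements of $G$. The coefficient of the identity is $3w_1^2w_2\ne0$, contradicting the linear independence of field automorphisms.

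**Invariants.** The other theorem in the introduction of [EW1] can also be proved without Skryabin's results.

**Proposition** ([EW1, Theorem 1.3]). *If a finite-dimensional pointed Hopf algebra $H$, with any group of grouplikes $G$, acts on a field $L$, then $L^H=L^G$. If the action is inner faithful, then $L/L^H$ is Galois with group $G$.*

*Proof.* We first use Artin's classical argument to show that $[L:L^H]\le d:=\dim H$. Given $a_0,\dots,a_d\in L$, the linear system $\sum_ic_i\,(u\cdot a_i)=0$, for $u\in H$, has a nonzero solution in $L^{d+1}$. Its solution space is $H$-stable, because
$$(v\cdot c)(u\cdot a)=\sum v_{(1)}\cdot\bigl(c\,(S(v_{(2)})u\cdot a)\bigr).$$
Take a nonzero solution of minimal support, with one coordinate equal to $1$. The solution $(v\cdot c_i-\varepsilon(v)c_i)_i$ has smaller support, so it vanishes. Thus all $c_i$ lie in $L^H$, and $u=1$ gives a linear dependence among the $a_i$.

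Now let $a\in L^G$, with minimal polynomial $P$ over $L^H$. The formula $\rho(b)(u)=u\cdot b$ defines an $L^H$-algebra map from $L$ to the convolution algebra $\operatorname{Hom}(H,L)$. The element $\nu=\rho(a)-a\varepsilon$ vanishes on the coradical $\Bbbk G$, so it is nilpotent. For some polynomial $P_1$ over $L$,
$$0=P(a\varepsilon+\nu)=\nu\bigl(P'(a)\varepsilon+\nu P_1(\nu)\bigr).$$
Since $P'(a)\ne0$, the second factor is invertible. So $\nu=0$ and $a\in L^H$. If the action is inner faithful, then $G$ acts faithfully, and the last claim follows. ∎
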